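\documentclass[epj]{svjour}
\usepackage{amsmath,amssymb}
\begin{document}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\nn}{\nonumber}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\ad}{\hat{a}^\dagger}
\newcommand{\bd}{\hat{b}^\dagger}

\title{Retrodictive states and many-photon quantum imaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\abstract{We extend the retrodictive theory of quantum imaging from one photon
pair to twin beams of any gain, with any linear loss and with multimode
detectors. Each detector which fires emits a single random advanced wave,
however many photons it counts. As a result, complete photon-counting images
conditioned on a bucket detector can be generated exactly in polynomial time.
Conditioning in the opposite direction is NP-hard.}
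\titlerunning{Retrodictive many-photon quantum imaging}
\maketitle

\section{Introduction}
\label{intro}

Ghost imaging with down-converted light has been a subject of experiment and
theory for some thirty years \cite{pittman,erkmen}. A crystal emits two
correlated beams. The beam in arm 1 passes through an object and falls on a
`bucket' detector, which collects many modes without distinguishing between
them. The beam in arm 2 goes to a camera. The object appears when the camera
frames are sorted according to the bucket count. With a weak pump a frame holds
at most one photon, but with a strong pump it holds many, and these interfere.

Let there be $k$ detectors in arm 1, with counts $\bn=(n_1,\ldots,n_k)$, and let
$\bm$ be the list of counts which makes up a frame. The sorted frames are
described by the conditional distribution
\be
\label{bayes}
P(\bm|\bn)=\frac{P(\bn,\bm)}{P(\bn)}.
\ee
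Klyshko \cite{klyshko} pictured the detector in arm 1 as the source of an
advanced wave, which travels back to the crystal and is reflected into arm 2.
Tan, Jeffers, Barnett and Pegg \cite{tan} derived this picture from retrodictive
quantum theory, and showed that it gives the conditional distribution without
the joint one. Their result holds for one pair of photons and a detector which
selects one mode. If that mode, carried through the unfolded apparatus, has the
profile $u(y)$ at the camera, then the second photon is found at $y$ with
probability
\be
\label{tjbp}
P(y|1)=\frac{|u(y)|^2}{\sum_{y'}|u(y')|^2}.
\ee

The picture has since been extended in two directions. Zheng {\it et al.}\
\cite{zheng1} have treated thick crystals, bucket detection and absorption at
low gain. At high gain Cerf and Jabbour \cite{cerf} have related the amplitudes
of a down-converter to those of a beam splitter, and Zheng {\it et al.}\
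\cite{zheng2} have done the same for networks of crystals. The unfolded system
is then a many-photon interferometer, and its amplitudes are as difficult to
evaluate as the original ones. Low-order moments, such as the mean image and its
noise, can be found from the Gaussian character of the light
\cite{erkmen,brida}, but they do not give the distribution (\ref{bayes}).

Complete frames can be generated by the methods developed for boson sampling.
Suppose that $N_1$ photons are counted in arm 1 and $N_2$ in arm 2, in different
modes. The exact samplers for Gaussian states \cite{quesada,bulmer1} then sum
about $2^{(N_1+N_2)/2}$ terms, and the exact sampler for $N_1$ heralded photons
\cite{clifford} about $2^{N_1}$. Probabilities for detectors which collect many
modes can be calculated at a cost exponential in the number of detectors that
fire \cite{bulmer2}, but here this number includes every illuminated pixel.
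Very recently, approximate polynomial-time samplers have been found for
interferometers which lose a fixed fraction of their photons \cite{go,lim}.
These rely on the loss. Moreover, a small total error in the joint distribution
gives no control over the distribution conditioned on an unlikely count.

In this paper we show that retrodiction removes the exponential cost. At any
gain, and with or without loss, the conditional state in arm 2 is an exact
mixture of states built from one advanced wave for each detector which fires,
and one more for all of the undetected light in arm 1. For a system of $M$ modes
this allows us to draw a frame exactly from $P(\bm|\bn)$, for any possible
$\bn$, in a number of operations which is polynomial in $M$, $N_1$ and $N_2$,
and linear in
\be
\label{Ddef}
D=\prod_{j=1}^k(n_j+1).
\ee
For a bucket detector $D=N_1+1$, and this takes the place of $2^{N_1}$. We also
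show that the apparatus must be unfolded from the correct end. Drawing the
response of the bucket for a given frame, even approximately, is NP-hard.

Section \ref{retr} gives the retrodictive description of a multimode counter.
In section \ref{analysis} we obtain the conditional state and the method of
generating frames, work through the example of a mask and a bucket, and examine
the reverse problem. Our conclusions follow in section \ref{concl}.

\section{Retrodictive states of multimode detectors}
\label{retr}

In retrodictive quantum theory a measurement result is represented by its
element $\hat{\Pi}$ of a probability operator measure (POM), which, up to
normalisation, is the state assigned to the system before the measurement
\cite{bayesret}. If the two arms share the state $|\Psi\rangle$ and the result
$\bn$ is obtained in arm 1, then the state $\hat{\rho}_\bn$ of arm 2 satisfies
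\be
\label{cond}
P(\bn)\hat{\rho}_\bn=\tr_1\left(\hat{\Pi}_\bn|\Psi\rangle\langle\Psi|\right).
\ee
We may write $\hat{\Pi}_\bn$ as a mixture of pure states in any way we please,
and condition on each of these in turn. The choice has no effect on
$\hat{\rho}_\bn$, but it determines how difficult the calculation is.

Let arm 1 have modes $x=1,\ldots,M_1$, with annihilation operators $\hat{a}_x$.
Detector $j$ counts the photons in a group of these modes. The groups are
disjoint, and the remaining modes, which are not observed, form group 0. We
write $E_j$ for the $M_1\times M_1$ matrix which projects on to group $j$. The
POM element is
\be
\label{pom}
\hat{\Pi}_\bn=\sum_{\bl}|\bl\rangle\langle\bl|,
\ee
where the sum is over all photon-number patterns $\bl$ with a total of $n_j$
photons in group $j$, for $j=1,\ldots,k$. In a typical term the photons counted
by a bucket are in $n_j$ different modes, and each would need its own advanced
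wave.

There is a better decomposition. For a vector $\xi$ we put $\xi_j=E_j\xi$ and
$\ad[\xi]=\sum_x\xi(x)\ad_x$, and define the unnormalised state
\begin{align}
\label{xistate}
|\xi,\bn\rangle&=e^{\ad[\xi_0^*]}\prod_{j=1}^k
\frac{(\ad[\xi_j^*])^{n_j}}{n_j!}|0\rangle\nn\\
&=\sum_{\bl}\prod_x\frac{\xi^*(x)^{l_x}}{\sqrt{l_x!}}\,|\bl\rangle .
\end{align}
The second form follows from the multinomial theorem, and the sum is the same as
in eq. (\ref{pom}). Let $d\mu(w)=e^{-|w|^2}d^2w/\pi$ be the standard complex
Gaussian measure, and use the same symbol for a product of such measures. As
$\int d\mu(w)\,w^{*l}w^{l'}=l!\,\delta_{ll'}$, we have
\be
\label{resolve}
\hat{\Pi}_\bn=\int d\mu(\xi)\,|\xi,\bn\rangle\langle\xi,\bn| .
\ee
Thus we may retrodict that all $n_j$ photons counted by detector $j$ were in the
{\em same} mode, provided that this mode is random. The identity itself is not
new. It is the resolution of the symmetric subspace used in state estimation
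\cite{massar} and in simulations of Bose gases \cite{carusotto}. Its value here
is that the number of occupied modes does not grow with the number of photons.

\section{Retrodictive analysis}
\label{analysis}
\subsection{General theory}
\label{gentheory}

Arm 2 has modes $y=1,\ldots,M_2$, with operators $\hat{b}_y$, and $M=M_1+M_2$ is
finite. The apparatus may contain any number of crystals with undepleted pumps,
each of which emits one photon of every pair into each arm, and any linear
optics within either arm. Absorption and detector inefficiency are represented
by beam splitters, whose unused outputs are included among the modes. Thermal
background light in one arm is represented by a further down-converter, whose
other output is an unobserved mode of the opposite arm.

All of these elements are Gaussian unitary operations which conserve the
difference between the photon numbers in the two arms. Starting from the vacuum,
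they therefore produce a pure Gaussian state whose exponent contains only terms
$\bd\ad$,
\be
\label{source}
|\Psi\rangle=c\,\exp\Big(\sum_{y,x}K_{yx}\bd_y\ad_x\Big)|0\rangle ,
\ee
with $\|K\|<1$ and $c^2=\det(1-KK^\dagger)$. We place no other restriction on
$K$. For a single crystal it is a product of three matrices, which describe
backward propagation through arm 1, reflection at the crystal and forward
propagation through arm 2. It is thus the transfer matrix of Klyshko's unfolded
system. We will need the positive matrices
\be
X_j=KE_jK^\dagger,\qquad \sum_{j=0}^kX_j=KK^\dagger<1 .
\ee

We now condition $|\Psi\rangle$ on the retrodictive state (\ref{xistate}). Let
$[z^\bn]$ denote the coefficient of $z_1^{n_1}\cdots z_k^{n_k}$, and put
$\xi^{z}=\xi_0+\sum_{j\geq1}z_j\xi_j$. Then
\be
\langle\xi,\bn|=[z^\bn]\,\langle0|\exp\Big(\sum_x\xi^{z}(x)\hat{a}_x\Big).
\ee
The bra on the right replaces each $\ad_x$ in eq. (\ref{source}) by $\xi^z(x)$.
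The state $|\chi_\xi\rangle=\langle\xi,\bn|\Psi\rangle$ left in arm 2 is
therefore
\be
\label{chi}
|\chi_\xi\rangle=c\,e^{\bd[v_0]}\prod_{j=1}^k\frac{(\bd[v_j])^{n_j}}{n_j!}
|0\rangle,\qquad v_j=K\xi_j ,
\ee
and eqs. (\ref{cond}) and (\ref{resolve}) give
\be
\label{mixture}
P(\bn)\hat{\rho}_\bn=\int d\mu(\xi)\,|\chi_\xi\rangle\langle\chi_\xi| .
\ee

This is the advanced-wave picture at arbitrary gain. Detector $j$ emits one
speckle field $\xi_j$, which crosses the unfolded system and arrives as $v_j$.
The unobserved modes together emit one more, which arrives as $v_0$. Arm 2 then
holds a coherent state of amplitude $v_0$, to which $n_j$ photons have been
added in each of the modes $v_j$. Under $d\mu$ the waves are independent and
Gaussian, with covariance matrices $X_j$. Their weight in the mixture contains
the additional factor $\langle\chi_\xi|\chi_\xi\rangle$.

Projecting on to photon-number states, we obtain the many-photon form of eq.
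(\ref{tjbp}),
\begin{align}
\label{genans}
&P(\bm|\bn)=\frac{c^2}{P(\bn)\prod_ym_y!}\nn\\
&\times\int d\mu(\xi)\,\Big|[z^\bn]\prod_y
\Big(v_0(y)+\sum_{j=1}^kz_jv_j(y)\Big)^{m_y}\Big|^2 .
\end{align}
Counts in modes which share a pixel are to be added together, and those in
unobserved modes of arm 2 are to be summed over.

\subsection{Generation of conditional images}
\label{sampling}

We next show how to draw a frame from this distribution without evaluating it.
Arithmetic operations, elementary functions and uniform random numbers are taken
to be exact and of unit cost. We write $G_l$ for the distribution
$|w|^{2l}d\mu(w)/l!$ of a complex number. It is drawn by choosing a uniform
phase and taking $|w|^2$ to be a sum of $l+1$ independent exponential variables
of unit mean. We assume that $P(\bn)>0$. In the operation counts $N_1=\sum_jn_j$
is to be read as 1 if it vanishes. Detectors with $n_j=0$ contribute a factor of
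unity to eq. (\ref{chi}), so at most $N_1$ of the detectors' waves are needed.

Imagine first that every mode of arm 2 is measured by heterodyne detection, with
result $h$. The joint density of $\bn$, $\xi$ and $h$, relative to
$d\mu(\xi)d\mu(h)$, is $e^{|h|^2}|\langle h|\chi_\xi\rangle|^2$, where
$|h\rangle$ is a coherent state. With $\alpha_j=E_jK^\dagger h$ we have
$h^\dagger v_j=\alpha_j^\dagger\xi_j$, and so this density is
\be
\label{joint}
p(\bn,\xi,h)=c^2\,\big|e^{\alpha_0^\dagger\xi_0}\big|^2
\prod_{j=1}^k\frac{|\alpha_j^\dagger\xi_j|^{2n_j}}{(n_j!)^2}.
\ee
Integrating over $\xi$, and using $|\alpha_j|^2=h^\dagger X_jh$, gives
\be
\label{marg}
p(\bn,h)=c^2\,e^{h^\dagger X_0h}\prod_{j=1}^k
\frac{(h^\dagger X_jh)^{n_j}}{n_j!}.
\ee
The method has three stages. We draw $h$ given $\bn$, then draw the advanced
waves given $h$, and finally replace the heterodyne results by photon counts.

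For the first stage let
\be
W=(1-X_0)^{-1}=RR^\dagger,\qquad H_j=R^\dagger X_jR,
\ee
where $R$ is any square factor of $W$, and put $h=Rg$. By eq. (\ref{marg}) the
density of $g$ relative to $d\mu(g)$ is proportional to
\be
\label{Fdef}
F(g)=\prod_{j=1}^k\frac{(g^\dagger H_jg)^{n_j}}{n_j!}
=[z^\bn]\exp\Big(\sum_{j=1}^kz_j\,g^\dagger H_jg\Big).
\ee
We draw the components of $g$ one at a time. Let $F_i(g_1,\ldots,g_i)$ be the
integral of $F$ over the later components. It has the form
\be
\label{Fi}
F_i=[z^\bn]\,\Delta^{(i)}\exp\Big(\sum_{y,y'\leq i}g_y^*S^{(i)}_{yy'}g_{y'}\Big).
\ee
This is true for $i=M_2$, with $\Delta^{(M_2)}=1$ and $S^{(M_2)}=\sum_jz_jH_j$.
To pass from $i$ to $i-1$ we use the integral
\be
\int d\mu(w)\,e^{\gamma w+\gamma'w^*+\sigma|w|^2}
=\frac{e^{\gamma\gamma'/(1-\sigma)}}{1-\sigma},
\ee
with $\sigma=S^{(i)}_{ii}$, $\gamma=\sum_{y<i}g_y^*S^{(i)}_{yi}$ and
$\gamma'=\sum_{y<i}S^{(i)}_{iy}g_y$. It gives
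\be
\label{elim}
\Delta^{(i-1)}=\frac{\Delta^{(i)}}{1-\sigma},\qquad
S^{(i-1)}_{yy'}=S^{(i)}_{yy'}+\frac{S^{(i)}_{yi}S^{(i)}_{iy'}}{1-\sigma}.
\ee
For small $z$ the integrals converge absolutely and uniformly, so they commute
with $[z^\bn]$. Each $S^{(i)}$ is a power series in $z$ with no constant term.

Suppose that $g_1,\ldots,g_{i-1}$ have been drawn. As a function of $w=g_i$,
\be
F_i=\sum_{l,l'=0}^{N_1}Q_{ll'}\,w^{*l}w^{l'},\qquad Q_{ll'}=[z^\bn]\,T_{ll'},
\ee
where the $T_{ll'}$ are the Taylor coefficients of
$\Delta^{(i)}\exp(\zeta+\gamma w+\gamma'w^*+\sigma w^*w)$, and $\zeta$ is the
part of the exponent in eq. (\ref{Fi}) with $y,y'<i$. Differentiation with
respect to $w^*$ shows that
\begin{align}
\label{Trec}
T_{0l'}&=\Delta^{(i)}e^{\zeta}\gamma^{l'}/l'!,\nn\\
(l+1)T_{l+1,l'}&=\gamma'T_{ll'}+\sigma T_{l,l'-1},
\end{align}
with $T_{l,-1}=0$.

Now $F$ is a constant times the squared norm of the vector
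$\bigotimes_j(H_j^{1/2}g)^{\otimes n_j}$, which is a polynomial in $w$ of degree
at most $N_1$. Its matrix of coefficients is thus a Gram matrix, and remains
positive semidefinite on integration over the later components. The
Cauchy--Schwarz inequality then gives
\be
\label{envelope}
F_i\leq(N_1+1)\sum_{l=0}^{N_1}Q_{ll}|w|^{2l}.
\ee
We choose $l$ with probability proportional to $l!\,Q_{ll}$, draw $w$ from
$G_l$, and accept it with probability equal to the ratio of the two sides of eq.
(\ref{envelope}). An accepted value has density proportional to $F_i$, as
required. The sum on the right has the same integral over $d\mu(w)$ as $F_i$,
so the mean number of trials is $N_1+1$.

To extract the coefficients we use a sum over roots of unity, of the kind used
for permanents with repeated rows \cite{chin} and for coarse-grained
probabilities \cite{bulmer2}. For any power series $\Phi$,
\be
\label{sieve}
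[z^\bn]\Phi(z)=\frac{1}{D}\sum_{\omega}\prod_j\omega_j^{-n_j}\,
[\tau^{N_1}]\Phi(\tau\omega),
\ee
where each $\omega_j$ runs over the $(n_j+1)$th roots of unity. Indeed, the sum
keeps only those monomials whose exponents $p_j$ are congruent to $n_j$ modulo
$n_j+1$. These have $p_j\geq n_j$, and $\sum_jp_j=N_1$ then forces $p_j=n_j$.

For each of the $D$ values of $\omega$, eqs. (\ref{elim}) and (\ref{Trec})
require $O(M^2+N_1^2)$ operations per component of $g$. These are sums,
products, reciprocals and exponentials of series in the single variable $\tau$,
truncated at order $N_1$, and each costs $O(N_1^2)$. The trials cost $O(N_1^3)$
per component on average. The first stage therefore takes
$O[(M^3+MN_1^2)N_1^2D]$ operations.

The second stage can be read off from eq. (\ref{joint}). Given $\bn$ and $h$ the
vectors $\xi_j$ are independent. The vector $\xi_0$ is $\alpha_0$ plus a
standard Gaussian vector in group 0. For $j\geq1$ the component of $\xi_j$ along
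$\alpha_j$ is drawn from $G_{n_j}$, and the orthogonal components in group $j$
are standard Gaussian variables. Drawing these and forming the waves $v_j$ takes
$O(M^2+N_1)$ operations. At this point $\xi$ has precisely its weight in the
mixture (\ref{mixture}). Furthermore, given $\xi$, the vector $h$ is distributed
as the result of heterodyne detection of the state $|\chi_\xi\rangle$.

In the third stage we exchange these results for counts, one mode at a time.
This device is due to Quesada {\it et al.}\ \cite{quesada}. Suppose that we hold
a sample of the experiment on $|\chi_\xi\rangle$ in which the modes before $y$
are counted and the rest are heterodyned. We discard $h(y)$. The distribution of
the other results does not depend on how mode $y$ is measured. If we now draw
$m_y$ conditioned on those results, we hold a sample of the experiment in which
mode $y$ is counted as well. By induction we arrive at an exact frame. The
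camera modes are placed first in the ordering, and we stop when they have all
been counted.

It remains to find the conditional distribution of $m_y$. After the modes before
$y$ have been counted, the state of the others is proportional to
\be
f_y\big(\bd[v_1],\ldots,\bd[v_k]\big)\,e^{\bd[v_0]}|0\rangle ,
\ee
where the waves are restricted to the modes from $y$ onwards, and
$f_1(s)=\prod_js_j^{n_j}$. This form is preserved because $\hat{b}_y$ acts as a
derivative with respect to $\bd_y$. A count of $m_y$ gives
\be
\label{frec}
f_{y+1}=\big(v_0(y)+\partial_y\big)^{m_y}f_y,\qquad
\partial_y=\sum_{j=1}^kv_j(y)\frac{\partial}{\partial s_j}.
\ee
The degree in $s_j$ never exceeds $n_j$, so $f_y$ has at most $D$ coefficients.

The heterodyne results for the later modes replace each $\bd_{y'}$, $y'>y$, by
$h^*(y')$. This leaves mode $y$ in the state $\psi(\bd_y)e^{v\bd_y}|0\rangle$,
where $v=v_0(y)$ and $\psi(b)=\sum_{l\leq N_1}\psi_lb^l$, with
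\be
\psi_l=\frac{(\partial_y^{\,l}f_y)(s)}{l!},\qquad
s_j=\sum_{y'>y}h^*(y')v_j(y').
\ee
Undoing the displacement $v$ changes $\psi(\bd_y)$ into $\psi(\bd_y+v^*)$, which
gives the norm of this state as a finite sum. The probability of $m$ counts is
then
\be
\label{count}
\frac{m!\,\big|\sum_{l\leq m}\psi_l\,v^{m-l}/(m-l)!\big|^2}
{e^{|v|^2}\sum_{l\leq N_1}|\psi^{(l)}(v^*)|^2/l!},
\ee
where $\psi^{(l)}$ is the $l$th derivative. We add these probabilities for
$m=0,1,\ldots$ until their sum exceeds a uniform random number. No cut-off in
photon number is needed.

One application of $\partial_y$, or one evaluation of a polynomial, costs
$O(N_1D)$, and mode $y$ requires $O(N_1+m_y)$ of them. Adding the three stages,
we find that a frame containing $N_2$ counts is drawn exactly from $P(\bm|\bn)$
in
\be
\label{cost}
O\!\left[\,(M^3+MN_1^2+N_2)\,N_1^2\,D\,\right]
\ee
operations, on average over the trials of the first stage.

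The constant in this bound is independent of the gain, the loss and the
probability of $\bn$. The gain enters only through the size of the frame. As $F$
is homogeneous of degree $2N_1$, the mean of $|g|^2$ is $M_2+N_1$. The mean of
$N_2$ is at most that of $|h|^2$, and hence at most $(M_2+N_1)\cosh^2r$, where
$\tanh r=\|K\|$. Since $D\leq(N_1+1)^k$, the cost is polynomial for any fixed
number of detectors in arm 1, however many pixels the camera has.

If we want a sample of the whole record $(\bn,\bm)$, the first stage is not
needed. Equation (\ref{marg}) shows that $h$ is then Gaussian with covariance
$(1-KK^\dagger)^{-1}$, and that given $h$ the $n_j$ are independent Poisson
variables with means $h^\dagger X_jh$. Detectors which only click, in either
arm, are simulated by recording whether or not their count is zero.

The rapid growth of $D$ with $k$ is to be expected. If $K$ is proportional to a
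unitary matrix, every mode has its own detector and $n_j\leq1$, the problem is
boson sampling \cite{aa,lund}. This has no exact polynomial-time algorithm
unless the polynomial hierarchy collapses \cite{aa}. In that case $D=2^{N_1}$,
and we recover the exponential factor of ref. \cite{clifford}. It was already
known that interference is tractable when the photons occupy only a few input
modes \cite{barvinok}. Equation (\ref{mixture}) shows that a bucket detector
always brings about this situation, even when it collects many more modes than
photons.

\subsection{Example: Imaging a mask with a bucket detector}
\label{example}

Let the state at the crystal have the form (\ref{source}), with a matrix $\beta$
in place of $K$. A mask with transmission function $t(x)$ is placed next to the
crystal in arm 1. All of the transmitted light falls on one detector of
efficiency $\eta$, which counts $n$ photons. Arm 2 is lossless, with propagation
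matrix $U$. Each position $x$ supplies one detected and one unobserved mode, so
the two advanced waves are
\be
v_1=U\beta\sqrt{\eta}\,t\,\xi_1,\qquad
v_0=U\beta\sqrt{1-\eta|t|^2}\,\xi_0 ,
\ee
where $t$ is a diagonal matrix. The first wave carries the mask and the second
carries its negative. Together they account for the whole frame at any gain.

With one detector the first stage becomes elementary. We choose $R$ so that
$H_1$ is diagonal, with elements $\theta_i$. Then
\be
F(g)=\sum_{l_1+l_2+\cdots=n}\ \prod_i\theta_i^{l_i}\frac{|g_i|^{2l_i}}{l_i!}.
\ee
We therefore choose integers $l_i$, with sum $n$, with probability
$\prod_i\theta_i^{l_i}/Z_n$, and draw each $g_i$ from $G_{l_i}$. The
normalisation $Z_n$ is the partition function of $n$ ideal bosons, and
$P(n)=c^2Z_n\det W$.

The partition function of the first $i$ levels obeys
$Z_n^{(i)}=Z_n^{(i-1)}+\theta_iZ_{n-1}^{(i)}$. Starting from $i=M_2$, we add a
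boson to level $i$ and reduce $n$ by one with probability
$\theta_iZ_{n-1}^{(i)}/Z_n^{(i)}$, and otherwise move to level $i-1$. This
produces the $l_i$. In the third stage $f_y$ is a polynomial in one variable.
After one matrix diagonalisation, each frame with $n\geq1$ thus costs only
\be
\label{bucketcost}
O(M^2+Mn^2+N_2\,n)
\ee
operations. This holds for every system with $k=1$.

The mean image provides a check on the theory. Heterodyne detection gives
antinormally ordered moments, so the mean count $I_n(y)$ is the mean of
$|h(y)|^2-1$. The $g_i$ have independent uniform phases, and the mean of
$|g_i|^2$ is one more than that of $l_i$. Also, $l_i\geq p$ with probability
$\theta_i^pZ_{n-p}/Z_n$. Using $RH_1^pR^\dagger=(WX_1)^pW$ we find
\be
\label{mean}
I_n(y)=(W-1)_{yy}+\sum_{p=1}^n\frac{Z_{n-p}}{Z_n}\big[(WX_1)^pW\big]_{yy}.
\ee
The series $W=1+X_0+X_0^2+\cdots$ describes round trips of the advanced wave by
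way of the unobserved modes. For one count at a single-mode detector
$X_1=uu^\dagger$, and the sum in eq. (\ref{mean}) becomes
$|(Wu)(y)|^2/u^\dagger Wu$. At low gain $W\rightarrow1$ and we recover eq.
(\ref{tjbp}). For a bucket the same limit gives $(X_1)_{yy}/\tr X_1$, which is
the incoherent sum of advanced waves found in ref. \cite{zheng1}.

For a thin crystal which is imaged on to the camera, $U\beta=\tanh r$ times the
unit matrix. The low-gain image is then proportional to $|t(y)|^2$. At finite
gain it is accompanied by the background
\be
(W-1)_{yy}=\frac{(1-\eta|t(y)|^2)\sinh^2r}{1+\eta|t(y)|^2\sinh^2r},
\ee
which is a negative image, and is all that remains when $n=0$.

\subsection{Unfolding from the camera}
\label{reverse}

For one photon pair either detector can serve as the source of the advanced
wave, and the two calculations are equally easy. We now show that this symmetry
is lost when there are many pairs.

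Take one bucket in arm 1, and $d$ single-mode pixels which make up the whole of
arm 2. Let $\mathbf{1}$ be the frame with one count in each pixel. For $n=0$ the
integral in eq. (\ref{genans}) is the Gaussian average of $\prod_y|v_0(y)|^2$,
which by the moment theorem is the permanent of $X_0$. Hence
$P(0,\mathbf{1})=c^2\per X_0$. Placing every mode of arm 1 in group 0 gives, in
the same way, $P(\mathbf{1})=c^2\per(X_0+X_1)$, the known result for thermal
light \cite{rahimi}. The probability that the bucket did not fire is therefore
\be
\label{ratio}
P(0|\mathbf{1})=\frac{\per X_0}{\per(X_0+X_1)}.
\ee
Any two positive semidefinite matrices with $X_0+X_1<1$ can occur. We take
$K=(X_0^{1/2}\ \ X_1^{1/2})$, with a mask that blocks the first $d$ modes of arm
1 and passes the other $d$. As $P(0,\mathbf{1})\leq P(\mathbf{1})$, it follows
in passing that the permanent is an increasing function on positive semidefinite
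matrices.

We use two published results. Meiburg \cite{meiburg} has proved that it is
NP-hard to approximate the permanent of a positive semidefinite matrix to within
any constant factor. Lieb \cite{lieb} has proved that if such a matrix is
partitioned into blocks, its permanent is at least the product of those of the
two diagonal blocks. The first result shows at once that the individual
probabilities in eq. (\ref{bayes}) are hard to approximate. To deal with
sampling we use a telescoping product, in the manner of ref. \cite{jvv}.

Let $A$ be a $d\times d$ positive semidefinite matrix. Its permanent is zero if
a diagonal element is zero. Otherwise we can rescale its rows and columns to
make the diagonal elements unity, so that $0\leq A\leq d$. Put
\be
\lambda_i=\frac{(1+1/d)^i}{10d},\qquad
q_i=\frac{\per(A+\lambda_i)}{\per(A+\lambda_{i+1})},
\ee
and let $L=O(d\log d)$ be the first index for which $\lambda_L\geq10d^2$. Each
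$q_i$ is a probability of the form (\ref{ratio}), with
$X_0=\kappa(A+\lambda_i)$, $X_1=\kappa(\lambda_{i+1}-\lambda_i)$ and
$\kappa^{-1}=2(d+\lambda_{i+1})$. Because
$A+\lambda_{i+1}\leq(1+1/d)(A+\lambda_i)$, we have $q_i\geq1/e$.

At the upper end of the sequence
\be
\lambda_L^d\leq\per(A+\lambda_L)\leq(\lambda_L+d)^d\leq e^{1/10}\lambda_L^d .
\ee
At the lower end, repeated use of Lieb's inequality shows that every principal
submatrix $A_J$ has $\per A_J\leq\per A$. Thus
\be
\per A\leq\per(A+\lambda_0)=\sum_J\lambda_0^{d-|J|}\per A_J
\leq e^{1/10}\per A .
\ee
It follows that $\lambda_L^d\prod_{i=0}^{L-1}q_i$ is within a factor $e^{1/10}$
of $\per A$.

Suppose that an algorithm could draw the response of the bucket, click or no
click, for any given $K$ and frame, with an error of at most $\epsilon$ in the
probability and in a time polynomial in the size of the problem and in
$1/\epsilon$. We set $\epsilon=1/(40L)$ and run it $O(L^2\log L)$ times for each
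$i$. By Hoeffding's inequality all of the observed frequencies are within
$1/(20L)$ of the $q_i$, with probability at least $2/3$. Their relative errors
are then at most $e/(20L)$, and their product gives $\per A$ to within a factor
of 2. The matrices $A+\lambda_i$ have condition numbers polynomial in $d$, so,
by the monotonicity of the permanent, $O(\log d)$ digits suffice for each
element of $K$. The supposed algorithm would therefore solve every problem in NP
in randomised polynomial time.

This is a statement about the worst case, and the frames for which the problem
is hard may be rare. The method of section \ref{sampling}, in contrast, is
efficient for every bucket count, however rare.

\section{Conclusion}
\label{concl}

We have extended the retrodictive treatment of ref. \cite{tan} to twin beams of
arbitrary gain, with loss, background light and detectors which collect many
modes. The conditional state is a mixture of photon-added coherent states, with
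one advanced wave for each detector which fires and one for the unobserved
light. Complete frames can be drawn exactly from the conditional distribution at
the cost given in eq. (\ref{cost}). This is polynomial for a bucket detector, or
for any fixed number of them, whereas the earlier exact methods have a cost
exponential in the number of photons.

For two photons the advantage of retrodiction is one of economy. For many
photons it is much greater. The joint probabilities needed for Bayes' theorem
are NP-hard even to approximate, as is conditioning on the camera, yet
conditioning on the bucket takes polynomial time.

The theory assumes an undepleted pump, and that the two photons of a pair never
enter the same arm. The operation counts assume exact arithmetic. We have not
analysed rounding errors or implemented the method.

\begin{thebibliography}{99}
\bibitem{pittman} T.B. Pittman, Y.H. Shih, D.V. Strekalov, A.V. Sergienko, Phys.
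Rev. A \textbf{52}, R3429 (1995)
\bibitem{erkmen} B.I. Erkmen, J.H. Shapiro, Phys. Rev. A \textbf{77}, 043809
(2008)
\bibitem{klyshko} D.N. Klyshko, Sov. Phys. Usp. \textbf{31}, 74 (1988)
\bibitem{tan} E.-K. Tan, J. Jeffers, S.M. Barnett, D.T. Pegg, Eur. Phys. J. D
\textbf{22}, 495 (2003)
\bibitem{zheng1} Y. Zheng, J.-S. Xu, C.-F. Li, G.-C. Guo, Phys. Rev. A
\textbf{110}, 063710 (2024)
\bibitem{cerf} N.J. Cerf, M.G. Jabbour, Proc. Natl. Acad. Sci. USA \textbf{117},
33107 (2020)
\bibitem{zheng2} Y. Zheng, J.-S. Xu, C.-F. Li, G.-C. Guo, arXiv:2508.13855
\bibitem{brida} G. Brida {\it et al.}, Phys. Rev. A \textbf{83}, 063807 (2011)
\bibitem{quesada} N. Quesada {\it et al.}, PRX Quantum \textbf{3}, 010306 (2022)
\bibitem{bulmer1} J.F.F. Bulmer {\it et al.}, Sci. Adv. \textbf{8}, eabl9236
(2022)
\bibitem{clifford} P. Clifford, R. Clifford, in {\it Proceedings of the 29th
ACM-SIAM Symposium on Discrete Algorithms} (2018), p. 146
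\bibitem{bulmer2} J.F.F. Bulmer, J. Mart\'inez-Cifuentes, B.A. Bell, N. Quesada,
arXiv:2412.17742
\bibitem{go} B. Go, H. Jeong, arXiv:2610.27065
\bibitem{lim} Y. Lim, arXiv:2611.01434
\bibitem{bayesret} S.M. Barnett, D.T. Pegg, J. Jeffers, J. Mod. Opt.
\textbf{47}, 1779 (2000)
\bibitem{massar} S. Massar, S. Popescu, Phys. Rev. Lett. \textbf{74}, 1259
(1995)
\bibitem{carusotto} I. Carusotto, Y. Castin, J. Dalibard, Phys. Rev. A
\textbf{63}, 023606 (2001)
\bibitem{chin} S. Chin, J. Huh, Sci. Rep. \textbf{8}, 6101 (2018)
\bibitem{aa} S. Aaronson, A. Arkhipov, Theory Comput. \textbf{9}, 143 (2013)
\bibitem{lund} A.P. Lund {\it et al.}, Phys. Rev. Lett. \textbf{113}, 100502
(2014)
\bibitem{barvinok} A.I. Barvinok, Math. Oper. Res. \textbf{21}, 65 (1996)
\bibitem{rahimi} S. Rahimi-Keshari, A.P. Lund, T.C. Ralph, Phys. Rev. Lett.
\textbf{114}, 060501 (2015)
\bibitem{meiburg} A. Meiburg, Algorithmica \textbf{85}, 3828 (2023)
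\bibitem{lieb} E.H. Lieb, J. Math. Mech. \textbf{16}, 127 (1966)
\bibitem{jvv} M.R. Jerrum, L.G. Valiant, V.V. Vazirani, Theor. Comput. Sci.
\textbf{43}, 169 (1986)
\end{thebibliography}

\end{document}
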